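\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\SEnd}{\mathrm{SEnd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\hX}{\widehat X}

\begin{document}

\title[Common measures of maximal entropy]
{Common measures of maximal entropy for commuting maps and
nilpotent groups on compact K\"ahler manifolds}
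\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that any commuting family of surjective holomorphic
self-maps of a compact K\"ahler manifold preserves a probability
measure which has maximal entropy for all of them at once. No
assumption is made on the dynamical degrees. More generally, this
holds for every monoid of such maps that embeds in a virtually
nilpotent group, and it fails for monoids embedded in solvable
groups. As a consequence, a group of automorphisms contains a free
semigroup on two generators or has a common measure of maximal
entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n\ge1$
with K\"ahler form $\omega$, and let $\SEnd(X)$ be the monoid of
surjective holomorphic maps $X\to X$. For $f\in\SEnd(X)$, write
$$\cM(f)=\{\mu\ \mid\ \mu \text{ is a probability measure},\
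f_*\mu=\mu,\ h_\mu(f)=\htop(f)\}$$
for the set of its measures of maximal entropy. Two facts hold for
every $f$:

\begin{itemize}
\item[(i)] $\htop(f)=\max_p\log d_p(f)$, where
$d_p(f)=\lim_j(\int_X (f^j)^*\omega^p\wedge\omega^{n-p})^{1/j}$ is the
$p$-th dynamical degree (Gromov \cite{Gr3}, Yomdin \cite{Yo});
\item[(ii)] $\mu\mapsto h_\mu(f)$ is upper semicontinuous, so that
$\cM(f)$ is a nonempty compact convex set (Newhouse \cite{Ne}; see
also \cite{Bu}).
\end{itemize}

The subject of this paper is the variational principle for several
maps at a time.

\begin{problem}\label{problem}
Do commuting elements of $\SEnd(X)$ have a common measure of maximal
entropy?
\end{problem}

For smooth maps the answer is negative. Two diffeomorphisms of the
sphere with positive entropy and with supports in disjoint discs
commute, and their measures of maximal entropy are carried by the
respective discs.

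In the holomorphic case the answer is known to be positive when a
canonical measure is at hand. Examples are the Haar measure of a
torus, the Green measure shared by commuting endomorphisms of
$\mathbf P^n$ of degree at least two \cite{DS1,BD}, and the measure
attached by Cantat to an automorphism of positive entropy of a
projective surface \cite{Ca}. For one automorphism in higher dimension,
Dinh and Sibony \cite{DS4} showed that products of Green currents have
maximal entropy, provided one dynamical degree exceeds all the others
and the dominant part of the action on cohomology is diagonalizable.
De Th\'elin and Dinh \cite{DD} proved uniqueness when this dominant
part is one-dimensional. In a commuting family, however, the index of
the largest dynamical degree changes from one element to another, and
there may be no element with a single largest degree. The construction
of De Th\'elin and Vigny \cite{DV} needs no hypothesis on a holomorphic
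map, but the measure it produces depends on the map. We know of no
earlier answer to Problem \ref{problem} on an arbitrary $X$, even for
two automorphisms.

We solve the problem in the following stronger form.

\begin{theorem}\label{main}
{\bf (Simultaneous variational principle)}
Let $\Sigma$ be a submonoid of $\SEnd(X)$. Assume that every finitely
generated submonoid of $\Sigma$ embeds, as an abstract monoid, in a
virtually nilpotent group. Then there is a $\Sigma$-invariant ergodic
probability measure $\mu$ on $X$ such that
$$h_\mu(g)=\htop(g)\quad\text{for all } g\in\Sigma .$$
In particular, this holds for every commutative submonoid of
$\SEnd(X)$ and for every virtually nilpotent subgroup of $\Aut(X)$.
\end{theorem}

Here {\it ergodic} means extremal among the $\Sigma$-invariant
probability measures. One cannot replace ``nilpotent'' by ``solvable''
in the hypothesis on the monoid (Remark \ref{sharp}). We record two
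consequences.

\begin{corollary}\label{centralizer}
Assume that $f\in\SEnd(X)$ has a unique measure of maximal entropy
$\mu_f$. Then $\mu_f$ is a measure of maximal entropy for every
$g\in\SEnd(X)$ which commutes with $f$.
\end{corollary}

\begin{corollary}\label{alternative}
For a subgroup $G$ of $\Aut(X)$, at least one of the following holds:
\begin{itemize}
\item[(1)] $G$ contains a free semigroup on two generators.
\item[(2)] $G$ preserves an ergodic probability measure which has
maximal entropy for every element of $G$.
\end{itemize}
\end{corollary}

The proof has three parts. In Section 2 we show that cutting by a
relatively nef eigenclass with eigenvalue $e^\chi$ lowers the
cohomological entropy by exactly $\chi^+=\max(\chi,0)$. This is true
whether or not the eigenvalue is the largest one, which is why a single
construction can serve all elements of $\Sigma$. In Section 3 we build
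a chain of positive closed eigencurrents for the whole monoid, using
the Lie--Kolchin theorem for cones of Keum, Oguiso and Zhang
\cite{KOZ}. The currents live on the natural extension of the action,
where contracting and expanding directions can be treated alike. The
chain stops when only classes of polynomial growth remain. In Section 4
we bound the mass that the resulting measures give to Bowen balls, with
a loss that is polynomial in the word length. An averaging argument in
Section 5 absorbs this loss.

We do not know whether ``free semigroup'' can be replaced by ``free
group'' in Corollary \ref{alternative}. The missing case is that of
virtually solvable groups of automorphisms of exponential growth.

\section{Product formula for a relatively nef eigenclass}

{\bf (2.1)} Let $V=H^{1,1}(X,\R)$ and let $\Nef\subset V$ be the
closure of the K\"ahler cone. In this section $\omega$ also denotes
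the class of the K\"ahler form.

Every $f\in\SEnd(X)$ acts bijectively on $V$, and $f^*\Nef=\Nef$. We
recall why. Bijectivity follows from $f_*f^*=\deg f$. In particular the
class $\omega$ is a pull-back, so $f$ is finite. By \cite{DP}, the
K\"ahler cone is a connected component of the set of classes $\alpha$
with $\int_Z\alpha^{\dim Z}>0$ for all irreducible analytic
$Z\subset X$. By the projection formula, $f^*$ maps this set onto
itself. It fixes the component in question, because
$f^*\omega+\varepsilon\omega$ is K\"ahler for all $\varepsilon>0$.

\medskip
{\bf (2.2)} For $0\le d\le n$, let $\cL_d$ be the closure, in the space
of symmetric $d$-linear forms on $V$, of the set of forms
$$(v_1,\dots,v_d)\longmapsto
c\int_X\alpha_1\cdots\alpha_{n-d}\,v_1\cdots v_d,
\qquad c\ge0,\quad \alpha_i\in\Nef .$$
An element $F\in\cL_d$ is nonnegative on nef classes. If $F\ne0$, it
is positive on K\"ahler classes, since a multiple of a K\"ahler class
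dominates any given nef class and $\Nef$ spans $V$.

For $d\ge1$, write $F\cdot v=F(v,\cdot,\dots,\cdot)$, and let $C(F)$ be
the closure of $F\cdot\Nef$. This is a closed convex cone contained in
$\cL_{d-1}$. It spans $F\cdot V$ and contains no line. We call $v$
{\it $F$-nef} if $F\cdot v\in C(F)$. If $v$ and $w$ are $F$-nef and
$d\ge2$, then $w$ is $(F\cdot v)$-nef, since
$F\cdot\alpha_j\to F\cdot w$ implies
$F\cdot v\cdot\alpha_j\to F\cdot v\cdot w$. In particular,
$F\cdot v\cdot w\in\cL_{d-2}$.

\medskip
{\bf (2.3)} Fix $g\in\SEnd(X)$. A nonzero $F\in\cL_d$ is an
{\it eigenform} if $F(g^*v_1,\dots,g^*v_d)$ is a fixed positive
multiple of $F(v_1,\dots,v_d)$. For an eigenform, put
$$H(F)=\limsup_{j\to\infty}\frac1j\log F(\Omega_j^d),\qquad
\Omega_j=\omega+(g^j)^*\omega ,$$
where an exponent indicates a repeated argument. We have $H(F)\ge0$,
with equality if $d=0$. For the intersection form of $X$, fact (i) of
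the Introduction says that $H=\htop(g)$.

If $F$ is an eigenform and $d\ge1$, then
$F\cdot v\mapsto F\cdot g^*v$ is a well-defined automorphism of
$F\cdot V$ preserving $C(F)$. Its eigenvectors in $C(F)$ are again
eigenforms. The aim of this section is the following result.

\begin{theorem}\label{product}
{\bf (Product formula)}
Let $F\in\cL_d$ be an eigenform with $d\ge1$. Let $v$ be an $F$-nef
class such that $F\cdot v\ne0$ and $F\cdot g^*v=e^{\chi}F\cdot v$ for
some $\chi\in\R$. Then
$$H(F)=\chi^++H(F\cdot v).$$
\end{theorem}

\begin{remark}
(1) The use of Hodge index inequalities on nef eigenclasses goes back
to Dinh and Sibony \cite{DS2}, and Lemma \ref{hodge}(2) below is a
variant of their argument. Chains of relatively nef classes are Zhang's
quasi-nef sequences \cite{Zh}.

(2) Lemma \ref{hodge}(1) is a form of the reverse Khovanskii--Teissier
inequality; see \cite{LX}.

(3) We shall use Birkhoff's theorem \cite{Bi}: if a linear automorphism
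of a finite-dimensional real vector space preserves a closed convex
cone which spans the space and contains no line, then the cone contains
an eigenvector for the spectral radius.
\end{remark}

\begin{lemma}\label{hodge}
Let $F\in\cL_d$ with $d\ge2$.
\begin{itemize}
\item[(1)] Let $\beta_1,\dots,\beta_{d-2}$ be nef and let
$q=F(\cdot,\cdot,\beta_1,\dots,\beta_{d-2})$. For $F$-nef classes
$a,b,c$ we have $q(a,a)\,q(b,c)\le2\,q(a,b)\,q(a,c)$.
\item[(2)] Let $v,w$ be $F$-nef with $F\cdot v\ne0$, $F\cdot w\ne0$ and
$F\cdot v\cdot w=0$. Then $F\cdot v$ is a positive multiple of
$F\cdot w$.
\end{itemize}
\end{lemma}

\begin{proof}
For K\"ahler classes $\alpha_i$, the form
$\int_X\alpha_1\cdots\alpha_{n-2}\,v\,w$ on $V$ has exactly one
positive eigenvalue \cite{Gr2,DN}. Passing to the limit, $q$ has at
most one. Hence $q$ is negative semidefinite on $a^\perp$ whenever
$q(a,a)>0$. By (2.2), $q$ is nonnegative on pairs of $F$-nef classes.

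(1) We may assume $q(a,a)=1$, the case $q(a,a)=0$ being trivial. Write
$b=q(a,b)a+b'$ and $c=q(a,c)a+c'$. From $q(b,b)\ge0$ we get
$-q(b',b')\le q(a,b)^2$, and likewise for $c$. The Cauchy--Schwarz
inequality on $a^\perp$ gives $q(b',c')\le q(a,b)q(a,c)$, and (1)
follows.

(2) Take the $\beta_i$ K\"ahler. Then $q(\omega,\omega)$, $q(v,\omega)$
and $q(w,\omega)$ are positive. Choose $\lambda>0$ such that
$z=v-\lambda w\in\omega^\perp$. As $q(v,w)=0$, we have $q(z,z)\ge0$.
So $z$ is orthogonal to $\omega^\perp$, and hence to all of $V$. Thus
the ratio
$$F(v,\beta_1,\dots,\beta_{d-1})/F(w,\beta_1,\dots,\beta_{d-1})$$
does not depend on the K\"ahler class $\beta_{d-1}$. By symmetry it
depends on none of the $\beta_i$. Since K\"ahler classes span $V$, this
proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Choose $c>0$ with $c\omega-v$ nef. Then $(g^j)^*(c\omega-v)$ is nef as
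well, and therefore
$$(1+e^{j\chi})\,F(v,\Omega_j^{d-1})
=F\big(v+(g^j)^*v,\ \Omega_j^{d-1}\big)\le c\,F(\Omega_j^d).$$
Hence $H(F)\ge\chi^++H(F\cdot v)$.

We prove the opposite inequality by induction on $d$. Let $e^\xi$ be
the spectral radius of $g^*$ on $F\cdot V$. By Birkhoff's theorem there
is an $F$-nef class $w$ with $F\cdot g^*w=e^\xi F\cdot w\ne0$.

\medskip
{\bf Claim.} $H(F)\le\xi^++H(F\cdot w)$.

\medskip
{\it Proof of Claim.} Let $a=(g^j)^*\omega$, and consider the positive
numbers
$$x_p=F(a^p,\omega^{d-p}),\qquad y_p=F(w,a^p,\omega^{d-1-p}).$$
For $1\le p\le d-1$, apply Lemma \ref{hodge}(1) to
$q=F(\cdot,\cdot,a^{p-1},\omega^{d-1-p})$ and the classes $a,w,\omega$.
It gives $x_{p+1}y_{p-1}\le2y_px_p$. Consequently
$x_p\le2^{p-1}x_1y_{p-1}/y_0$ for $1\le p\le d$. The numbers $x_0$ and
$y_0$ do not depend on $j$, so
$$F(\Omega_j^d)\le C\big(1+x_1\,F(w,\Omega_j^{d-1})\big)$$
with $C$ independent of $j$. As $x_1\le e^{j\xi+o(j)}$, the Claim
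follows.

\medskip
If $F\cdot v$ and $F\cdot w$ are proportional, which is always so when
$d=1$, then $\chi=\xi$ and the Claim is what we want. Otherwise
$F\cdot v\cdot w\ne0$ by Lemma \ref{hodge}(2). By (2.2), the induction
hypothesis applies to the pairs $(F\cdot w,v)$ and $(F\cdot v,w)$, so
$$H(F\cdot w)=\chi^++H(F\cdot v\cdot w),\qquad
H(F\cdot v)=\xi^++H(F\cdot v\cdot w).$$
Together with the Claim, this gives $H(F)\le\chi^++H(F\cdot v)$.
\end{proof}

\section{Green currents on the natural extension}

{\bf (3.1)} In Sections 3 and 4, $\Sigma\subset\SEnd(X)$ is a monoid
embedded in a finitely generated virtually nilpotent group $\Gamma$,
and $\Sigma$ generates $\Gamma$ as a group. We write $|t|$ for the word
length of $t\in\Gamma$ with respect to a finite symmetric generating
set. Recall that $\Gamma$ has polynomial growth.

For $a,b\in\Sigma$ we have $a\Sigma\cap b\Sigma\ne\emptyset$.
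Otherwise the $2^\ell$ positive words of length $\ell$ in $a,b$ would
be distinct for every $\ell$. It follows that
$\Gamma=\Sigma\Sigma^{-1}$ is the group of fractions of $\Sigma$, and
that every finite set $A\subset\Gamma$ satisfies $As\subset\Sigma$ for
some $s\in\Sigma$. In particular, the degree extends to a homomorphism
$\deg:\Gamma\to\R_{>0}$, and pull-back extends to a right action
$v\mapsto t^*v$ of $\Gamma$ on $V$ which preserves $\Nef$.

The {\it natural extension} is the compact metrizable space
$$\hX=\{(x_t)_{t\in\Gamma}\in X^\Gamma\ \mid\
x_{st}=s(x_t)\ \text{ for all } s\in\Sigma,\ t\in\Gamma\}.$$
The group $\Gamma$ acts on it by $(t\cdot x)_r=x_{rt}$. The projection
$\pi(x)=x_1$ satisfies $\pi\circ s=s\circ\pi$ for $s\in\Sigma$. It is
onto by compactness: given $s\in\Sigma$ and $y\in X$, the family
$x_t=(ts)(y)$ solves all the equations indexed by $t\in\Sigma s^{-1}$,
and $x_1=s(y)$ is arbitrary. If $\Sigma$ is a group, then $\hX=X$ and
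the notions in the next two paragraphs are the usual ones.

\medskip
{\bf (3.2)} Write $t\preceq t'$ if $tt'^{-1}\in\Sigma$. By (3.1), this
preorder on $\Gamma$ is directed. Let $\cA$ be the direct limit of
copies of the algebra of real smooth forms on $X$, indexed by $\Gamma$,
with the injective transition maps $(tt'^{-1})^*$. The element given by
a form $\eta$ in the copy indexed by $t$ is written $t^*\eta$, and we
identify $\eta$ with $1^*\eta$. For $t\in\Sigma$ this is the ordinary
pull-back. The group $\Gamma$ acts on $\cA$ on the right by
$r^*(t^*\eta)=(tr)^*\eta$.

Finitely many elements of $\cA$ always come from a single copy. So
wedge products, bidegrees, $d$, $d^c$ and strong positivity make sense
in $\cA$, with their usual rules. A function $t^*\varphi\in\cA^0$ is
regarded as the function $x\mapsto\varphi(x_t)$ on $\hX$. By the
Stone--Weierstrass theorem, $\cA^0$ is dense in $C(\hX)$.

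A {\it current of dimension $d$} is a linear form $R$ on $\cA^{d,d}$
such that, for every $t$, the map
$\eta\mapsto\langle R,t^*\eta\rangle$ is a current on $X$. It is
{\it closed} if all these currents are closed, and {\it positive} if it
is nonnegative on strongly positive forms. Currents converge if their
values on each element of $\cA^{d,d}$ converge. We define the current
$[X]$ of dimension $n$, and the pull-back $t^*R$, by
$$\langle[X],t^*\eta\rangle=\deg(t)\int_X\eta,\qquad
\langle t^*R,t^*\phi\rangle=\deg(t)\langle R,\phi\rangle
\quad(\phi\in\cA^{d,d}).$$
Then $[X]$ is positive and closed, and $t^*[X]=[X]$.

Let $R$ be positive and let $\phi\in\cA^{d,d}$. There is a form
$\phi'=c\,t^*\omega^d$ such that $\phi'\pm\phi$ are strongly positive.
Hence $|\langle R,u\phi\rangle|\le\|u\|_\infty\langle R,\phi'\rangle$
for $u\in\cA^0$. So $u\mapsto\langle R,u\phi\rangle$ extends to
$C(\hX)$, and defines a signed measure $R\wedge\phi$ on $\hX$.

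\medskip
{\bf (3.3)} Choose a norm on $V$, and choose smooth closed
$(1,1)$-forms $\theta_v$ on $X$ of class $v$, depending linearly on
$v\in V$. By the $dd^c$-lemma and the bijectivity of $s^*$ on $V$,
every closed element of $\cA^{1,1}$ equals $\theta_v+dd^cu$. Here $v$
is unique, and $u\in\cA^0$ is unique up to a constant. Completing for
the norm $\|v\|+\inf_{c\in\R}\|u-c\|_\infty$, we obtain the Banach space
$$\cE=V\oplus\cB,\qquad\cB=C(\hX)/\R .$$
We still write its elements as $E=\theta_v+dd^cu$, and call $v$ the
class of $E$. The action of $\Gamma$ extends to $\cE$ by bounded
operators. It is isometric on $\cB$, and induces the given action on
$\cE/\cB=V$.

For a positive closed current $R$ of dimension $d\ge1$, define
$$\langle R\wedge E,\phi\rangle
=\langle R,\theta_v\wedge\phi\rangle+\langle R,u\,dd^c\phi\rangle .$$
For fixed $\phi$ this is a bounded linear function of $E$. For
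$u\in\cA^0$ it is the ordinary product, by Stokes' formula. By density,
$R\wedge E$ is closed, the operation commutes with wedging by closed
positive $(1,1)$-forms of $\cA$, and $t^*(R\wedge E)=t^*R\wedge t^*E$.

A closed current $R$ of dimension $d$ defines the $d$-linear form
$$\{R\}(v_1,\dots,v_d)
=\langle R,\theta_{v_1}\wedge\dots\wedge\theta_{v_d}\rangle .$$
If $R$ is also positive and $E$ has class $v$, then
$\{R\wedge E\}=\{R\}\cdot v$. A positive closed $R$ with $\{R\}=0$ is
zero, because it vanishes on all the forms $t^*\omega^d$.

\medskip
{\bf (3.4)} Fix a normal nilpotent subgroup $\Gamma_0\subset\Gamma$ of
finite index whose image in $\GL(V_{\mathbf C})$ has connected Zariski
closure. A connected nilpotent linear algebraic group is the direct
product of a torus and a unipotent group \cite[\S19]{Hu}. So
$V_{\mathbf C}$ is a direct sum of subspaces on each of which
$\Gamma_0$ acts by a character times unitriangular matrices. Grouping
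the characters by their absolute values, we get a $\Gamma_0$-invariant
decomposition
$$V=\bigoplus_\chi V_\chi ,$$
indexed by homomorphisms $\chi:\Gamma_0\to\R$, such that all
eigenvalues of $t^*$ on $V_\chi$ have modulus $e^{\chi(t)}$. A product
of $\ell$ matrices from a finite set of unitriangular matrices has norm
polynomially bounded in $\ell$. Hence
\begin{equation}\label{eq:growth}
\|t^*|_{V_\chi}\|\le C(1+|t|)^Ce^{\chi(t)}\qquad(t\in\Gamma_0).
\end{equation}
For $r\in\Gamma$ we have $r^*V_\chi=V_{\chi^r}$, where
$\chi^r(t)=\chi(rtr^{-1})$. Thus $\Gamma$ preserves $V_0$ and
$V'=\bigoplus_{\chi\ne0}V_\chi$. Let $\cE_0\subset\cE$ be the space of
elements whose class lies in $V_0$.

\begin{lemma}\label{section}
$ $
\begin{itemize}
\item[(1)] There is a $\Gamma$-equivariant linear map
$\sigma:V'\to\cE$ such that $\sigma(v)$ has class $v$.
\item[(2)] $\|t^*|_{\cE_0}\|\le C(1+|t|)^C$ for all $t\in\Gamma$.
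\end{itemize}
\end{lemma}

\begin{proof}
(1) Fix $\chi\ne0$. The linear maps $\tau:V_\chi\to\cE$ such that
$\tau(v)$ has class $v$ form a complete affine space over
$\mathrm{Hom}(V_\chi,\cB)$. The group $\Gamma_0$ acts on it by
$\tau\mapsto t^*\circ\tau\circ(t^{-1})^*$. Choose $g\in\Gamma_0$ with
$\chi(g)>0$. By \eqref{eq:growth}, and since $g$ is isometric on $\cB$,
a large power of $g$ acts as a strict contraction. So $g$ has a unique
fixed point $\sigma_\chi$.

As $\Gamma_0$ is nilpotent, there is a chain of subgroups
$\langle g\rangle=G_0\lhd G_1\lhd\dots\lhd G_c=\Gamma_0$. If $G_i$
fixes $\sigma_\chi$, then $\sigma_\chi$ is its only fixed point, so
$G_{i+1}$ fixes $\sigma_\chi$ too. Thus $\sigma=\bigoplus\sigma_\chi$
is the unique $\Gamma_0$-equivariant lifting of $V'$. Since $\Gamma_0$
is normal in $\Gamma$, uniqueness shows that $\sigma$ is
$\Gamma$-equivariant.

(2) The bound holds on $V_0$, by \eqref{eq:growth} and the finiteness
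of $\Gamma/\Gamma_0$. For each generator $a$ of $\Gamma$ we have
$a^*\theta_v=\theta_{a^*v}+dd^cu_a(v)$ with $u_a:V\to\cB$ linear. Write
$t=a_1\cdots a_\ell$ with $\ell=|t|$, and apply $a_1^*,\dots,a_\ell^*$
successively to $\theta_v+dd^cu\in\cE_0$. The $i$-th step increases the
norm of the $\cB$-component by at most
$C\|(a_1\cdots a_{i-1})^*v\|$. Summing over $i$ gives (2).
\end{proof}

\medskip
{\bf (3.5)} We now multiply suitable elements $\sigma(v)$, one at a
time. The factors need not be positive; only the partial products will
be. For a single automorphism, an inductive construction of this kind
is due to Dinh and Sibony \cite{DS3}.

\begin{definition}\label{flag}
A {\it Green flag} is a sequence $(v_i,\chi_i)_{1\le i\le k}$, with
$0\le k\le n$, $\chi_i\ne0$ and $v_i\in V_{\chi_i}$, such that the
currents
$$S_0=[X],\qquad S_i=S_{i-1}\wedge\sigma(v_i)$$
satisfy the following conditions for $1\le i\le k$:
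\begin{itemize}
\item[(a)] $S_i$ is positive and nonzero, and
$\{S_i\}\in C(\{S_{i-1}\})\subset\cL_{n-i}$;
\item[(b)] $t^*S_i=e^{\chi_1(t)+\dots+\chi_i(t)}S_i$ for all
$t\in\Gamma_0$.
\end{itemize}
The flag is {\it complete} if $k=n$, or if $S_k\wedge\sigma(v)=0$ for
all $v\in V'$.
\end{definition}

If $(v_i,\chi_i)$ is a complete Green flag and $r\in\Gamma$, then
$(r^*v_i,\chi_i^r)$ is a complete Green flag with currents $r^*S_i$.
This follows from the equivariance of $\sigma$ and the invariance of
$\Nef$.

Common eigenvectors are supplied by the next result.

\begin{theorem}[{\cite[Theorem 2.1]{KOZ}}]\label{koz}
Let $W$ be a finite-dimensional real vector space and let
$G\subset\GL(W)$ be a solvable group whose Zariski closure in
$\GL(W_{\mathbf C})$ is connected. Every nonzero $G$-invariant closed
convex cone in $W$ which contains no line contains a common eigenvector
of $G$.
\end{theorem}

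\begin{theorem}\label{green}
A complete Green flag exists. Moreover, every complete Green flag
satisfies
$$\htop(g)=\sum_{i=1}^k\chi_i(g)^+\qquad
\text{for all } g\in\Sigma\cap\Gamma_0 .$$
\end{theorem}

\begin{proof}
The empty sequence is a Green flag. So for the first assertion it is
enough to prolong a flag which is not complete. Let $S=S_k$ and
$\psi=\chi_1+\dots+\chi_k$. Define $\Lambda(v)=S\wedge\sigma(v)$ for
$v\in V'$. Then
\begin{equation}\label{eq:equiv}
t^*\Lambda(v)=e^{\psi(t)}\Lambda(t^*v)\qquad(t\in\Gamma_0),
\end{equation}
so the kernel of $\Lambda$ is $\Gamma_0$-invariant.

The set $\Delta$ of all $\chi\ne0$ with $\Lambda(V_\chi)\ne0$ is finite
and nonempty. A lattice is not covered by finitely many hyperplanes, so
there is $g\in\Gamma_0$ at which the elements of $\Delta$ take distinct
nonzero values. After replacing $g$ by $g^{-1}$ if necessary, the
largest of these values is positive. Let $\chi\in\Delta$ attain it, and
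let $W=\Lambda(V_\chi)$. We regard $W$ as a quotient representation of
$V_\chi$, with the quotient norm. Consider
$$K=\{R\in W\ \mid\ R\text{ is positive and }\{R\}\in C(\{S\})\}.$$
This is a closed convex cone containing no line. It is
$\Gamma_0$-invariant, by \eqref{eq:equiv}, condition (b) and the
invariance of $\Nef$.

\medskip
{\bf Claim.} $K\ne\{0\}$.

\medskip
{\it Proof of Claim.} The K\"ahler cone is open. So there is a K\"ahler
form $\beta$ whose class $\sum_{\chi'}b_{\chi'}$, with
$b_{\chi'}\in V_{\chi'}$, satisfies $\Lambda(b_\chi)\ne0$. Write
$\beta=\sum_{\chi'\ne0}\sigma(b_{\chi'})+E$ with $E\in\cE_0$. The
current $R_j=S\wedge(g^j)^*\beta$ is positive, $\{R_j\}$ lies in
$C(\{S\})$, and
$$R_j=\Lambda((g^j)^*b_\chi)
+\sum_{\chi'\in\Delta\setminus\{\chi\}}\Lambda((g^j)^*b_{\chi'})
+S\wedge(g^j)^*E .$$
Let $m_j$ be the norm of the first term in $W$. Applying
\eqref{eq:growth} to $g^{-j}$, we get $m_j\ge e^{j\chi(g)-o(j)}$. After
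division by $m_j$, the middle sum tends to zero by \eqref{eq:growth}
and the choice of $\chi$. So does the last term, by Lemma
\ref{section}(2) and because $\chi(g)>0$. Hence a subsequence of
$R_j/m_j$ converges to an element of $W$ of norm one, and this element
lies in $K$.

\medskip
The image of $\Gamma_0$ in $\GL(W)$ is nilpotent and has connected
Zariski closure, because $W$ is a subquotient of $V$. By Theorem
\ref{koz}, $K$ contains a common eigenvector $\Lambda(v)$ with
$v\in V_\chi$. The eigenvalue of $t$ is positive and has modulus
$e^{\chi(t)}$. By \eqref{eq:equiv}, the pair
$(v_{k+1},\chi_{k+1})=(v,\chi)$ prolongs the flag.

Now take any complete Green flag and any $g\in\Sigma\cap\Gamma_0$. By
(a) and (b), the forms $F_i=\{S_i\}$ are eigenforms, $v_i$ is
$F_{i-1}$-nef, and
$F_{i-1}\cdot g^*v_i=e^{\chi_i(g)}F_{i-1}\cdot v_i=e^{\chi_i(g)}F_i$.
Applying Theorem \ref{product} $k$ times, we obtain
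$$\htop(g)=H(F_0)=\sum_{i=1}^k\chi_i(g)^++H(F_k).$$
By completeness, $F_k$ depends only on the $V_0$-components of its
arguments. So $H(F_k)=0$ by \eqref{eq:growth}.
\end{proof}

\section{Entropy and the mass of Bowen balls}

{\bf (4.1)} Fix a complete Green flag. Put $S=S_k$ and $m=n-k$. Let
$\nu$ be the probability measure on $\hX$ proportional to
$S\wedge\omega^m$, and set
$$\nu_t=\pi_*t_*\nu\qquad(t\in\Gamma).$$
These are probability measures on $X$, and $s_*\nu_t=\nu_{st}$ for
$s\in\Sigma$.

For $g\in\Sigma$ and an integer $L\ge0$, we use the notation
$$B_L(x,\delta)=\{y\in X\mid
\mathrm{dist}(g^jx,g^jy)<\delta\ \text{ for }0\le j\le L\},\qquad
\Theta_L=\sum_{j=0}^L(g^j)^*\omega .$$
The measures $\nu_t$ were defined without reference to $g$.
Nevertheless they satisfy the optimal exponential estimate for each
$g\in\Sigma\cap\Gamma_0$.

\begin{theorem}\label{bowen}
Let $g\in\Sigma\cap\Gamma_0$ and $\varepsilon>0$. There are $\delta>0$
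and $C>0$ such that
$$\nu_t(B_L(x,\delta))\le C(1+|t|)^C\,e^{-L(\htop(g)-\varepsilon)}$$
for all $t\in\Gamma$, $x\in X$ and $L\ge0$.
\end{theorem}

\medskip
{\bf (4.2)} We need two local estimates. The first comes from Yomdin's
reparametrization theorem (\cite{Yo}, \cite[\S3]{Gr1}; see also
\cite{Bu}), which holds for any $C^\infty$ self-map $g$ of $X$. It says
that for every $\varepsilon>0$ there are $\delta_0,C>0$ with the
following property: every $B_L(x,\delta_0)$ is covered by the images of
at most $Ce^{\varepsilon L}$ maps $\gamma:[0,1]^{2n}\to X$ of class
$C^1$ with $\|D(g^j\circ\gamma)\|\le1$ for $0\le j\le L$. The integral
of $\Theta_L^n$ over one such image is $O((L+1)^n)$. Hence for every
$\varepsilon>0$ there are $\delta_0,C>0$ such that
\begin{equation}\label{eq:yomdin}
\int_{B_L(x,\delta_0)}\Theta_L^n\le Ce^{\varepsilon L/2}
\qquad\text{for all $x$ and $L$.}
\end{equation}

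The second is a Chern--Levine--Nirenberg inequality on Bowen balls. The
cut-off functions in its proof are those of De Th\'elin, Gauthier and
Vigny \cite[Lemma 2.1]{DGV}.

\begin{lemma}\label{cln}
Let $g\in\Sigma$. For every sufficiently small $\delta>0$ there is
$C>0$ with the following property. Let $E_1,\dots,E_n\in\cE$ be such
that the currents $R_0=[X]$ and $R_i=R_{i-1}\wedge E_i$ are all
positive. For $L\ge0$, put $M_i=\min(\|E_i\|,\|(g^{-L})^*E_i\|)$. Then,
for all $x\in X$,
$$(\pi_*R_n)(B_L(x,\delta))\le C(L+1)^nM_1\cdots M_n
\int_{B_L(x,(n+1)\delta)}\Theta_L^n .$$
\end{lemma}

\begin{proof}
Cover $X$ by finitely many coordinate balls. If $\delta$ is small, then
for every $y\in X$ and $v\in V$ there is a smooth function
$\rho_{y,v}$ on $X$ such that $\|\rho_{y,v}\|_\infty\le C\|v\|$ and
$dd^c\rho_{y,v}=\theta_v$ on the ball $B(y,(n+1)\delta)$.

Fix $i$. Choose $j\in\{0,L\}$ with $M_i=\|(g^{-j})^*E_i\|$, and write
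$E_i=(g^j)^*(\theta_v+dd^cu)$ with $\|v\|+\|u\|_\infty=M_i$. The
function
$$w_i=(\rho_{g^jx,\,v}\circ\pi+u)\circ g^j\ \in C(\hX)$$
satisfies $\|w_i\|_\infty\le CM_i$. On $B_L(x,(n+1)\delta)$ we have
$(g^j)^*\theta_v=dd^c(\rho_{g^jx,\,v}\circ g^j)$. Since $R_{i-1}$ is
closed, it follows that
\begin{equation}\label{eq:parts}
\langle R_i,\phi\rangle=\langle R_{i-1},w_i\,dd^c\phi\rangle
\end{equation}
for every smooth $(n-i,n-i)$-form $\phi$ on $X$ supported in
$B_L(x,(n+1)\delta)$.

Next let $1\le l\le n$. For $y\in X$, choose a smooth function
$\kappa_y:X\to[0,1]$ which equals $1$ on $B(y,l\delta)$, has compact
support in $B(y,(l+1)\delta)$, and has $C^2$-norm bounded independently
of $y$. Put
$$f_j=\kappa_{g^jx}\circ g^j,\qquad \varphi_l=f_0f_1\cdots f_L .$$
Then $\varphi_l=1$ on $B_L(x,l\delta)$, and its support lies in
$B_L(x,(l+1)\delta)$. As $g$ is holomorphic, the forms $\pm dd^cf_j$
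and $df_j\wedge d^cf_j$ are at most $C(g^j)^*\omega$. Expand
$dd^c\varphi_l$ by the Leibniz rule, and bound the mixed terms by
$$\pm(df_j\wedge d^cf_{j'}+df_{j'}\wedge d^cf_j)\le
df_j\wedge d^cf_j+df_{j'}\wedge d^cf_{j'} .$$
We obtain
\begin{equation}\label{eq:cutoff}
\pm dd^c\varphi_l\le C(L+1)\Theta_L .
\end{equation}

For $0\le i\le n$, let $I_i$ be the mass of
$\pi^{-1}B_L(x,(n-i+1)\delta)$ for the positive measure
$R_i\wedge\Theta_L^{n-i}$. Let $i\ge1$ and $l=n-i+1$. The signed
measure $R_{i-1}\wedge(dd^c\varphi_l\wedge\Theta_L^{n-i})$ is carried
by $\pi^{-1}B_L(x,(l+1)\delta)$. By \eqref{eq:cutoff}, its total
variation is at most $C(L+1)R_{i-1}\wedge\Theta_L^{n-i+1}$. So
\eqref{eq:parts} gives
$$I_i\le\langle R_i,\varphi_l\Theta_L^{n-i}\rangle
=\langle R_{i-1},w_i\,dd^c\varphi_l\wedge\Theta_L^{n-i}\rangle
\le C(L+1)M_i\,I_{i-1}.$$
The left-hand side of the lemma is $I_n$, and the integral on the
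right-hand side is $I_0$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bowen}]
Write $\omega=\sigma(v')+E$ with $v'\in V'$ and $E\in\cE_0$, and let
$v_0\in V_0$ be the class of $E$. Let $\psi=\chi_1+\dots+\chi_k$. By the
definition of the pull-back of a current,
\begin{equation}\label{eq:push}
t_*(S\wedge\omega^m)=\deg(t)\ (t^{-1})^*S\wedge((t^{-1})^*\omega)^m .
\end{equation}

We first show that $e^\psi=\deg$ on $\Gamma_0$. For $t\in\Gamma_0$,
comparing total masses in \eqref{eq:push} and using completeness, we
get
$$0<\{S\}(v_0^m)=\deg(t)\,e^{-\psi(t)}\,
\{S\}\big(((t^{-1})^*v_0)^m\big).$$
By \eqref{eq:growth}, the homomorphism $e^{\psi}/\deg$ is bounded by a
polynomial in $|t|$. It is therefore trivial.

Now let $t\in\Gamma$ be arbitrary. Write $t^{-1}=t_0r$, where
$t_0\in\Gamma_0$ and $r$ lies in a fixed finite set of coset
representatives. Then $(t^{-1})^*S=\deg(t_0)\,r^*S$, so
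\eqref{eq:push} becomes
$$t_*(S\wedge\omega^m)=\deg(r)^{-1}\ r^*S\wedge\beta^m,\qquad
\beta=(t^{-1})^*\omega .$$
The current $r^*S$ ends the complete Green flag $(r^*v_i,\chi_i^r)$.
For $0\le i<m$, the positive closed current $R=r^*S\wedge\beta^i$
satisfies $R\wedge\sigma(v)=(r^*S\wedge\sigma(v))\wedge\beta^i=0$ for
all $v\in V'$. Hence $R\wedge\beta=R\wedge(t^{-1})^*E$. Thus
$r^*S\wedge\beta^m$ is the current $R_n$ of Lemma \ref{cln} for
$$E_i=\sigma(r^*v_i)\quad(i\le k),\qquad
E_i=(t^{-1})^*E\quad(i>k),$$
and all the partial products are positive.

For $i\le k$ we have $(g^{-L})^*E_i=\sigma((g^{-L})^*r^*v_i)$, so
\eqref{eq:growth} gives
$$M_i\le C(L+1)^Ce^{-L\chi_i^r(g)^+}.$$
For $i>k$, Lemma \ref{section}(2) gives $M_i\le C(1+|t|)^C$. By Theorem
\ref{green}, applied to the flag $(r^*v_i,\chi_i^r)$, we have
$\sum_i\chi_i^r(g)^+=\htop(g)$. Take $\delta$ small enough for Lemma
\ref{cln}, with $(n+1)\delta\le\delta_0$. That lemma and
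\eqref{eq:yomdin} yield
$$\nu_t(B_L(x,\delta))\le
C(1+|t|)^C(L+1)^C\,e^{-L\htop(g)}\,e^{\varepsilon L/2}.$$
Since $(L+1)^C=O(e^{\varepsilon L/2})$, the theorem follows.
\end{proof}

\section{Simultaneous variational principle and its consequences}

{\bf (5.1)} We first treat the situation of (3.1). The passage from
small Bowen balls to entropy follows Misiurewicz's proof of the
variational principle (see \cite[\S8.2]{Wa}), which was combined with
Yomdin's theorem for a single map in \cite{BS} and \cite{DV}. Here we
average over the whole group. For a finite partition $\cP$, let
$H_\mu(\cP)=-\sum_{P\in\cP}\mu(P)\log\mu(P)$.

\begin{theorem}\label{fg}
Let $\Sigma\subset\Gamma$ be as in $(3.1)$. Then
$\bigcap_{g\in\Sigma}\cM(g)\ne\emptyset$.
\end{theorem}

\begin{proof}
For an integer $N\ge2$, define
$$p_N(t)=Z_N^{-1}e^{-|t|/N},\qquad
Z_N=\sum_{t\in\Gamma}e^{-|t|/N},\qquad
\mu_N=\sum_{t\in\Gamma}p_N(t)\,\nu_t .$$
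Since $\Gamma$ has polynomial growth, we have $1\le Z_N<\infty$ and
\begin{equation}\label{eq:log}
\sum_tp_N(t)\log(1+|t|)\le\log(1+N^2)+\sum_{|t|>N^2}|t|\,e^{-|t|/N}
=O(\log N).
\end{equation}
From $s_*\nu_t=\nu_{st}$ and the triangle inequality we get
\begin{equation}\label{eq:almost}
e^{-|s|/N}\mu_N\le s_*\mu_N\le e^{|s|/N}\mu_N\qquad(s\in\Sigma).
\end{equation}
Let $\mu$ be the weak limit of a subsequence of $(\mu_N)$. From now on
$N$ runs through this subsequence. By \eqref{eq:almost}, $\mu$ is
$\Sigma$-invariant.

Let $g\in\Sigma$. We always have $h_\mu(g)\le\htop(g)$, and we must
prove the opposite inequality. Both sides are multiplied by $a$ when
$g$ is replaced by $g^a$, so we may assume that $g\in\Gamma_0$. Put
$h=\htop(g)$, fix $\varepsilon>0$, and take $\delta$ from Theorem
\ref{bowen}. Choose a finite Borel partition $\cP$ of $X$ into sets of
diameter less than $\delta$ whose boundaries are $\mu$-null. Let
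$\cP^L=\bigvee_{j=0}^{L-1}g^{-j}\cP$. As $\mu$ is $g$-invariant, the
atoms of $\cP^L$ also have $\mu$-null boundaries.

Each atom of $\cP^L$ lies in a ball $B_{L-1}(x,\delta)$. So Theorem
\ref{bowen} gives
$$H_{\nu_t}(\cP^L)\ge L(h-\varepsilon)-C-C\log(1+|t|).$$
The entropy of a partition is a concave function of the measure. By
\eqref{eq:log}, it follows that
\begin{equation}\label{eq:lower}
H_{\mu_N}(\cP^L)\ge L(h-\varepsilon)-C\log N
\end{equation}
with $C$ independent of $L$ and $N$.

Fix an integer $q\ge1$, and take $L=q\ell$ with
$\ell=\lfloor\sqrt N\rfloor$. By subadditivity,
$$H_{\mu_N}(\cP^{q\ell})\le
\sum_{i=0}^{\ell-1}H_{(g^{iq})_*\mu_N}(\cP^q).$$
For $i<\ell$ we have $|g^{iq}|/N\le q|g|/\sqrt N$. By
\eqref{eq:almost}, the mass of each atom of $\cP^q$ for
$(g^{iq})_*\mu_N$ tends to its mass for $\mu$, uniformly in $i$. So the
right-hand side is $\ell\,(H_\mu(\cP^q)+o(1))$. Combine this with
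\eqref{eq:lower}, divide by $\ell$, and let $N\to\infty$. We obtain
$H_\mu(\cP^q)\ge q(h-\varepsilon)$. Letting $q\to\infty$ and then
$\varepsilon\to0$, we conclude that $h_\mu(g)\ge h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Any finitely many elements of $\Sigma$ generate a monoid as in (3.1).
By Theorem \ref{fg}, the sets $\cM(g)$, $g\in\Sigma$, have the finite
intersection property. They are compact and convex by fact (ii) of the
Introduction. So their intersection $\cM$ is nonempty, compact and
convex, and it has an extreme point $\mu$.

Suppose that $\mu$ is a proper convex combination of two
$\Sigma$-invariant probability measures. Metric entropy is affine in
the measure and bounded by the topological entropy, so both lie in
$\cM$. Hence both equal $\mu$, and $\mu$ is ergodic.

Finally, surjective maps can be cancelled on the right. So a
commutative submonoid of $\SEnd(X)$ is cancellative, and it embeds in
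an abelian group. This gives the last assertion.
\end{proof}

\medskip
{\bf (5.2)} We deduce the two corollaries stated in the Introduction.

\begin{proof}[Proof of Corollary \ref{centralizer}]
By Theorem \ref{main}, applied to the monoid generated by $f$ and $g$,
the set $\cM(g)$ meets $\cM(f)=\{\mu_f\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alternative}]
Assume that (1) fails, and let $G'$ be a finitely generated subgroup of
$G$. A subgroup of $\Aut(X)$ with no nonabelian free subgroup is
virtually solvable, by Campana, Wang and Zhang \cite{CWZ} (see also
\cite{Di}). A finitely generated solvable group with no free semigroup
on two generators is virtually nilpotent, by Rosenblatt \cite{Ro}.
Hence $G'$ is virtually nilpotent, and Theorem \ref{main} applies to
$\Sigma=G$.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{main} fails for monoids which embed in a metabelian group.
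On $\mathbf P^1$, the monoid generated by $z^2$ and $2z^2$ consists of
maps $2^az^{2^j}$. Such a map is determined by its action
$x\mapsto2^jx+a$ on $x=\log_2|z|$, so the monoid embeds in the affine
group of $\R$. Each generator has a unique measure of maximal entropy
(see \cite{BD}). These two measures are carried by the disjoint circles
$|z|=1$ and $|z|=1/2$.
\end{remark}

\begin{thebibliography}{DGV}

\bibitem[BS]{BS} E. Bedford and J. Smillie, {\it Polynomial
diffeomorphisms of $\mathbf C^2$. III}, Math. Ann. 294 (1992),
395--420.

\bibitem[Bi]{Bi} G. Birkhoff, {\it Linear transformations with
invariant cones}, Amer. Math. Monthly 74 (1967), 274--276.

\bibitem[BD]{BD} J.-Y. Briend and J. Duval, {\it Deux
caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de
$\mathbf P^k(\mathbf C)$}, Publ. Math. IH\'ES 93 (2001), 145--159.

\bibitem[Bu]{Bu} J. Buzzi, {\it Intrinsic ergodicity of smooth interval
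maps}, Israel J. Math. 100 (1997), 125--161.

\bibitem[CWZ]{CWZ} F. Campana, F. Wang and D.-Q. Zhang,
{\it Automorphism groups of positive entropy on projective threefolds},
Trans. Amer. Math. Soc. 366 (2014), 1621--1638.

\bibitem[Ca]{Ca} S. Cantat, {\it Dynamique des automorphismes des
surfaces K3}, Acta Math. 187 (2001), 1--57.

\bibitem[DP]{DP} J.-P. Demailly and M. P\u aun, {\it Numerical
characterization of the K\"ahler cone of a compact K\"ahler manifold},
Ann. of Math. 159 (2004), 1247--1274.

\bibitem[DD]{DD} H. De Th\'elin and T.-C. Dinh, {\it Dynamics of
automorphisms on compact K\"ahler manifolds}, Adv. Math. 229 (2012);
arXiv:1009.5796.

\bibitem[DGV]{DGV} H. De Th\'elin, T. Gauthier and G. Vigny, {\it The
bifurcation measure has maximal entropy}, Israel J. Math. 235 (2020);
arXiv:1805.11508.

\bibitem[DV]{DV} H. De Th\'elin and G. Vigny, {\it Entropy of
meromorphic maps and dynamics of birational maps}, M\'em. Soc. Math.
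Fr. 122 (2010); arXiv:0806.4284.

\bibitem[Di]{Di} T.-C. Dinh, {\it Tits alternative for automorphism
groups of compact K\"ahler manifolds}, Acta Math. Vietnam. 37 (2012);
arXiv:1210.3681.

\bibitem[DN]{DN} T.-C. Dinh and V.-A. Nguy\^en, {\it The mixed
Hodge--Riemann bilinear relations for compact K\"ahler manifolds},
Geom. Funct. Anal. 16 (2006), 838--849.

\bibitem[DS1]{DS1} T.-C. Dinh and N. Sibony, {\it Sur les
endomorphismes holomorphes permutables de $\mathbf P^k$}, Math. Ann.
324 (2002), 33--70.

\bibitem[DS2]{DS2} T.-C. Dinh and N. Sibony, {\it Groupes commutatifs
d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte}, Duke
Math. J. 123 (2004), 311--328.

\bibitem[DS3]{DS3} T.-C. Dinh and N. Sibony, {\it Green currents for
holomorphic automorphisms of compact K\"ahler manifolds}, J. Amer.
Math. Soc. 18 (2005), 291--312.

\bibitem[DS4]{DS4} T.-C. Dinh and N. Sibony, {\it Super-potentials for
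currents on compact K\"ahler manifolds and dynamics of automorphisms},
J. Algebraic Geom. 19 (2010), 473--529.

\bibitem[Gr1]{Gr1} M. Gromov, {\it Entropy, homology and semialgebraic
geometry}, S\'eminaire Bourbaki, Ast\'erisque 145--146 (1987),
225--240.

\bibitem[Gr2]{Gr2} M. Gromov, {\it Convex sets and K\"ahler manifolds},
in: Advances in differential geometry and topology, World Scientific,
1990, 1--38.

\bibitem[Gr3]{Gr3} M. Gromov, {\it On the entropy of holomorphic maps},
Enseign. Math. 49 (2003), 217--235.

\bibitem[Hu]{Hu} J. E. Humphreys, {\it Linear algebraic groups},
Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem[KOZ]{KOZ} J. Keum, K. Oguiso and D.-Q. Zhang, {\it Conjecture
of Tits type for complex varieties and theorem of Lie--Kolchin type for
a cone}, Math. Res. Lett. 16 (2009), 133--148.

\bibitem[LX]{LX} B. Lehmann and J. Xiao, {\it Correspondences between
convex geometry and complex geometry}, \'Epijournal G\'eom.
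Alg\'ebrique 1 (2017).

\bibitem[Ne]{Ne} S. Newhouse, {\it Continuity properties of entropy},
Ann. of Math. 129 (1989), 215--235.

\bibitem[Ro]{Ro} J. M. Rosenblatt, {\it Invariant measures and growth
conditions}, Trans. Amer. Math. Soc. 193 (1974), 33--53.

\bibitem[Wa]{Wa} P. Walters, {\it An introduction to ergodic theory},
Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem[Yo]{Yo} Y. Yomdin, {\it Volume growth and entropy}, Israel J.
Math. 57 (1987), 285--300.

\bibitem[Zh]{Zh} D.-Q. Zhang, {\it A theorem of Tits type for compact
K\"ahler manifolds}, Invent. Math. 176 (2009), 449--459.

\end{thebibliography}

\end{document}
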